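\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathcal P}
\newcommand{\nf}{\mathrel{\lhd_f}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\isom}{Isom}
\DeclareMathOperator{\Stab}{Stab}

\title{Even-sided polygons of finite groups as Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kapovich's theorem that the fundamental group of an acute negatively curved even-sided polygon of finite groups acts faithfully and convex-cocompactly on a real-hyperbolic space. The proof does not use the separability theorems of Wise and Agol.
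\end{abstract}

\section{Introduction}

Which Gromov-hyperbolic groups act properly on a real-hyperbolic space $\HH^p$? Infinite groups with property (T) do not, and many triangles of finite groups have this property \cite{BS}. For polygons with more sides there are two closely related positive results:

(1) Kapovich \cite{K} constructed such actions for even-sided polygons of finite groups. His proof rests on Wise's theorem \cite{Wise} that the quasi-convex subgroups of these groups are separable. Discreteness comes from hyperbolic trigonometry and a case analysis of bisectors, in which hexagons need an additional argument.

(2) Desgroseilliers and Haglund \cite[Theorem 1.7]{DH} extended the construction to all uniform lattices of simply-connected $2k$--gonal complexes with $k\ge4$ and links of girth at least $4$. This theorem rests on Agol's virtual specialness theorem \cite{Agol}. See \cite{Dular,Ray} for recent applications.

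In this paper we reprove (1) from classical facts alone. Let $\p$ be an acute negatively curved $n$--gon of finite groups, where $n\ge5$ as in \cite{K}, and let $G=\pi_1(\p)$.

\begin{thm}[Kapovich]\label{main}
If $n=2k$ is even, then for some $p<\infty$ there is a discrete, faithful, convex-cocompact representation $\rho\colon G\to\isom(\HH^p)$.
\end{thm}

We label the edges of the universal cover $X$ of $\p$ by a finite $G$--set, attach a reflection of $\HH^p$ to each label, and obtain $\rho$ by multiplying reflections along paths. Two arguments make the proof short. First, the finite quotient of $G$ which supplies the labels is built directly, from M.~Hall's theorem on free groups and an explicit permutation action (section \ref{sep}). This replaces Wise's theorem. Second, discreteness follows from a linear recursion and the pigeonhole principle, because every long path carries four different labels (section \ref{qi}). This replaces the trigonometry and the case analysis, and treats all even $n\ge6$ at once.

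Much of the framework is taken from earlier work. The walls of section \ref{polygons}, their convexity, and the idea of twisting a permutation representation on walls by reflections are in \cite{K}. Mapping $X$ to a Coxeter group whose exponents are all equal is the approach of \cite{DH}. Proposition \ref{separable} is a special case of the results of \cite{Wise}, where $G$ is also studied through splittings with virtually free pieces. Our proof of it combines Baumslag's method of compatible quotients \cite{Baumslag} with B.~H.~Neumann's permutational product \cite{Neumann}. Lemma \ref{positive} is the textbook induction for positivity of roots \cite[section 5.4]{Humphreys}, carried out in $X$, and the recursion \eqref{game} is the numbers game \cite[section 4.3]{BB}. What we believe to be new is the proof of Lemma \ref{compatible} and the four-label estimate in the proof of Theorem \ref{embedding}.

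\section{Preliminaries}

\textbf{Notation.} We write $N\nf\Gamma$ if $N$ is a normal subgroup of finite index in $\Gamma$. A subgroup $H\subset\Gamma$ is \emph{separable} if for each $g\in\Gamma\setminus H$ there is $N\nf\Gamma$ with $g\notin HN$. The group $\Gamma$ is \emph{residually finite} if $\{1\}$ is separable.

\subsection{Kleinian groups and virtually free groups}

We will use three classical facts.

\smallskip
(A) Let a finitely generated group act isometrically on $\HH^p$. If an orbit map is a quasi-isometric embedding, then the action is properly discontinuous and \emph{convex-cocompact}, that is, cocompact on a nonempty closed invariant convex set. (The orbit is quasi-convex by the Morse lemma, so its convex hull lies within bounded distance of it \cite[Proposition 2.5.4]{Bowditch}.)

\smallskip
(B) The fundamental group of a finite graph of finite groups is virtually free \cite[II.2.6]{Serre}. Hence, by M.~Hall's theorem \cite{Hall}, its finitely generated subgroups are separable.

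\smallskip
(C) A \emph{star of groups} consists of groups $E,P_1,\dots,P_k$ and, for each $j$, a common subgroup $C_j$ of $E$ and $P_j$. Call a word
\begin{equation}\label{word}
a_0b_1a_1\cdots b_ma_m,\qquad m\ge1,\quad a_i\in E,\quad b_i\in P_{j_i},
\end{equation}
\emph{reduced} if $b_i\notin C_{j_i}$ for all $i$, and $a_i\notin C_{j_i}$ whenever $j_i=j_{i+1}$. By the normal form theorem \cite[I.5.2]{Serre}, $E$ embeds in the direct limit of the star, and the elements outside $E$ are exactly those represented by reduced words.

\subsection{Walls in polygons of groups}\label{polygons}

Let $F$ be the polygon underlying $\p$, with vertices $x_i$ and edges $e_i=[x_i,x_{i+1}]$, indexed mod $n=2k\ge6$. Thus $\p$ consists of finite groups with compatible inclusions $G_F\subset G_{e_i}\subset G_{x_i},G_{x_{i+1}}$, and $G$ is their direct limit. Being negatively curved, $\p$ has a universal cover $X$ \cite[II.12]{BH}. This is a simply-connected, locally finite complex of $n$--gons on which $G$ acts with strict fundamental domain $F$, the cells of $F$ having the given groups as stabilizers.

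That $\p$ is \emph{acute} means that the vertex links of $X$ have girth at least $4$. In particular, two adjacent edges lie in at most one face, and so
\begin{equation}\label{acute}
G_{e_{i-1}}\cap G_{e_i}=G_F .
\end{equation}
Call the translates of $e_i$ \emph{even} or \emph{odd} according to the parity of $i$.

Join the center of each face to the midpoints of its edges. An \emph{even wall} is a component of the union of the segments which end on even edges, and \emph{odd walls} are defined likewise. Each edge $e$ crosses exactly one wall $T(e)$, and the edges of a face cross two walls alternately. The union of the even segments in $F$ meets its $g$--translate exactly when $g$ lies in some $G_{e_{2j}}$. Hence the stabilizer of $T(e_2)$ is the subgroup generated by the $G_{e_{2j}}$.

The segments cut each face into $n$ quadrilaterals, which we metrize as unit Euclidean squares. All links of this square complex are bipartite of girth at least $4$. So it is CAT(0), and its local geodesics are geodesics \cite[II.5, II.1.4]{BH}. A path without backtracking which runs in a wall, or along edges of $X$ of a single parity, enters and leaves each vertex of the square complex through distinct vertices in the same part of the link. It therefore makes angles $\ge\pi$ and is a geodesic. In particular, walls are convex. This has three consequences.

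\begin{itemize}
\item[(a)] An edge path of a single parity without backtracking crosses each wall at most once. Indeed, the intersection is convex and discrete.
\item[(b)] For the same reason, two distinct walls have at most one common point.
\item[(c)] If both ends of a path as in (a) lie on edges crossing a wall $T$, then each edge of the path lies in a face meeting $T$. Indeed, every square meeting $T$ has a side in $T$, so the union of the faces meeting $T$ is the closed $1$--neighborhood of $T$, which is convex.
\end{itemize}

\begin{lem}\label{walls}
{\rm(1)} Distinct edges with a common vertex cross distinct walls.

{\rm(2)} If $e,f,e'$ is an embedded edge path and $T(e)=T(e')$, then this path lies in a face.

{\rm(3)} Every embedded edge path of length $3n$ crosses at least four walls.
\end{lem}

\begin{proof}
(1) Edges of different parity cross distinct walls. For edges of the same parity, use (a).

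(2) By (c), $f$ lies in a face meeting $T(e)$. At each end of $f$ this face has an edge crossing $T(e)$, and by (1) these edges are $e$ and $e'$.

(3) Suppose that an embedded path crosses at most three walls. By symmetry we may assume that at most one of them is even. If none is, the path has length at most $3$ by (a). Otherwise it crosses one even wall $T$ and at most two odd walls. By (a), it has no two consecutive even edges and no three consecutive odd edges. By (c), each odd edge between the first and last even edges lies in a face whose center belongs to $T$ and to one of the odd walls. By (b) there are at most two such faces, hence at most $n$ such odd edges. So there are at most $n+1$ even edges, and the length of the path is at most $n+(n+1)+4<3n$.
\end{proof}

\section{Separability of wall stabilizers}\label{sep}

\begin{prop}\label{separable}
The group $G$ is residually finite, and the stabilizer of each wall is separable.
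\end{prop}

Put $B=G_F$ and $A_j=G_{e_{2j}}$, with $j$ taken mod $k$, and form the amalgams
$$
E=A_1*_B\cdots*_BA_k,\qquad C_j=A_j*_BA_{j+1},\qquad
P_j=G_{x_{2j+1}}*_{G_{e_{2j+1}}}G_{x_{2j+2}} .
$$
Fact (B) applies to all of them. By \eqref{acute}, a word alternating between $A_j\setminus B$ and $A_{j+1}\setminus B$ is reduced in the amalgam $P_j$. Thus $C_j$ is a subgroup of $P_j$ as well as of $E$, and we have a star of groups. Its direct limit is $G$, since both groups are obtained from the $P_j$ by identifying the copies of $A_j$ in $P_{j-1}$ and $P_j$. In particular, $E=\Stab(T(e_2))$. The point is that this star has many finite quotients.

\begin{lem}\label{compatible}
Given $K\nf E$ and $K_j\nf P_j$, there are $N\nf E$ and $N_j\nf P_j$ such that $N\subset K$, $N_j\subset K_j$ and $N\cap C_j=N_j\cap C_j$ for all $j$.
\end{lem}

\begin{proof}
Shrink $K$ so that it is torsion-free, and put $M=\max_j|A_j|^2$. Let $D_j$ be the intersection of $K$ with all subgroups of $C_j$ of index at most $M$. As $C_j$ is finitely generated, $D_j$ has finite index in $C_j$. By (B) we can separate $D_j$ in $P_j$ from representatives of its other cosets in $C_j$. This gives $N_j\nf P_j$ with $N_j\subset K_j$ and
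$$
L_j:=N_j\cap C_j\subset D_j .
$$
It suffices to find, for each $j$, an action of $E$ on a finite set $\Omega_j$ such that
\begin{equation}\label{omega}
C_j\text{ acts with kernel }L_j,\qquad D_i\text{ acts trivially for }i\ne j .
\end{equation}
Indeed, the intersection $N$ of $K$ with the kernels of these $k$ actions then meets each $C_j$ in $L_j$.

Fix $j$. Since $L_j$ is torsion-free, $A_j$ and $A_{j+1}$ embed in the finite group $Q_1=C_j/L_j$. Let $Q_2,\dots,Q_{k-1}$ be the remaining groups $A_i$. Choose right transversals $Y_r$ for $B$ in $Q_r$, so that multiplication identifies $B\times Y_r$ with $Q_r$, and set
$$
\Omega_j=B\times Y_1\times\dots\times Y_{k-1}.
$$
Let $Q_r$ act by left multiplication on $B\times Y_r=Q_r$ and trivially on the other coordinates. These actions agree on $B$, so they define an action of $E$. The subgroup $C_j$ acts with kernel $L_j$.

Now let $i\ne j$. Since $k\ge3$, we have $A_i\subset Q_r$ and $A_{i+1}\subset Q_s$ with $r\ne s$. Consider a point of $\Omega_j$ with coordinates $y_r\in Y_r$ and $y_s\in Y_s$. Write $A_iy_r=BY'$ and $A_{i+1}y_s=BY''$, where $Y'\subset Y_r$ and $Y''\subset Y_s$. The set $B\times Y'\times Y''$, with the other coordinates held fixed, contains our point, is invariant under both $A_i$ and $A_{i+1}$, and has at most $M$ elements. So every point stabilizer in $C_i$ has index at most $M$, and therefore contains $D_i$. This proves \eqref{omega}.
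\end{proof}

\begin{proof}[Proof of Proposition \ref{separable}]
For subgroups as in Lemma \ref{compatible}, the finite groups $E/N$ and $P_j/N_j$, with common subgroups $C_j/(N\cap C_j)$, form a star. The group $G$ maps onto its direct limit $\bar G$, whose finite subgroups are separable by (B).

Let $g\in G\setminus E$, and write $g$ as a reduced word \eqref{word}. Each $C_j$ is separable in $E$ and in $P_j$, so we can choose $K$ and the $K_j$ so that this word stays reduced in the quotient star. By (C), the image of $g$ in $\bar G$ lies outside the finite group $E/N$, and can therefore be separated from it. Hence $E$ is separable in $G$. By conjugation and the symmetry between even and odd, so is every wall stabilizer.

Finally, if $1\ne g\in E$, choose $K$ not containing $g$. Then $g$ survives in $\bar G$, hence in a finite quotient of $G$. Together with the previous paragraph, this gives residual finiteness.
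\end{proof}

\section{Quasi-isometric maps of labeled complexes}\label{qi}

From now on, distances between vertices of $X$ are measured by counting edges. Let $S$ be a finite set with $|S|\ge4$. Call a labeling of the edges of $X$ by elements of $S$ \emph{admissible} if:
\begin{itemize}
\item[(L0)] The labels around each face alternate between two values.
\item[(L1)] Distinct edges with a common vertex have distinct labels.
\item[(L2)] Every embedded path with labels $s,t,s$ lies in a face.
\item[(L3)] Every embedded path of length $3n$ carries at least four different labels.
\end{itemize}

Put $\theta=\pi/k$ and $c=\cos\theta\ge1/2$. On the real vector space $V$ with basis $S$, define a symmetric bilinear form by
$$
\ip ss=1,\qquad \ip st=-c\quad(s\ne t).
$$
If $v$ is a sum of at least four distinct elements of $S$, then
\begin{equation}\label{four}
\ip vt\le 1-3c\le-\tfrac12\qquad\text{for all }t\in S.
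\end{equation}
In particular, the vector $u=\sum_{s\in S}s$ satisfies $\ip uu<0$. Its orthogonal complement consists of the vectors with coordinate sum zero, where the form is $1+c$ times the standard one. So the form has signature $(p,1)$, with $p=|S|-1$. We take for $\HH^p$ the sheet of the hyperboloid $\ip vv=\ip uu$ containing $u$. For $v\in\HH^p$ we then have
\begin{equation}\label{cosh}
\cosh d(u,v)=\frac{\ip uv}{\ip uu}=\frac{h(v)}{|S|},
\end{equation}
where $h\colon V\to\R$ is the sum of the coordinates.

The reflections $r_s(v)=v-2\ip vs s$ preserve $\HH^p$. For $s\ne t$, the product $r_sr_t$ rotates the positive definite plane spanned by $s,t$ through $2\theta$ and fixes its orthogonal complement, so $(r_sr_t)^k=1$. Given an admissible labeling and a path from $x$ to $y$ with labels $s_1,\dots,s_m$, put
$$
w(x,y)=r_{s_1}\cdots r_{s_m}.
$$
By (L0) and simple connectivity of $X$, this does not depend on the path. Fix a vertex $o$ and define $\mu\colon X^{(0)}\to\HH^p$ by $\mu(x)=w(o,x)u$.

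\begin{thm}\label{embedding}
For every admissible labeling, $\mu$ is an injective quasi-isometric embedding.
\end{thm}

Let $|x|$ be the distance from $o$ to $x$, and let $h_x$ be the linear function $h\circ w(o,x)$. If an edge labeled $t$ joins $x$ to $y$, then $h_y=h_x\circ r_t$, that is,
\begin{equation}\label{game}
h_y(v)=h_x(v)-2\ip vt\,h_x(t).
\end{equation}
Call $s\in S$ a \emph{descent} at $x$ if an edge labeled $s$ joins $x$ to a vertex closer to $o$.

\begin{lem}\label{positive}
If $s\in S$ is not a descent at $x$, then $h_x(s)>0$.
\end{lem}

\begin{proof}
We use induction on $|x|$, starting from $h_o(s)=1$. If $x\ne o$, pick a descent $t$ at $x$. Follow the longest path from $x$ which has labels $t,s,t,\dots$ and approaches $o$ at every step. Let $m\ge1$ be its length and $y$ its endpoint. Neither $s$ nor $t$ is a descent at $y$: one is excluded by maximality, and the other by (L1). So $h_y(s),h_y(t)>0$ by induction.

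We claim that $m<k$. Otherwise, by (L2), any three consecutive edges among the first $k\ge3$ lie in a face. These faces coincide, since two adjacent edges lie in at most one face. The other half of the boundary of this face is then a path of length $k$ from $x$ to a vertex at distance $|x|-k$ from $o$, and it begins with the label $s$. So $s$ is a descent at $x$, a contradiction.

Now $w(y,x)=\cdots r_sr_t$ has $m$ factors. The identity $2c\sin(j\theta)-\sin((j-1)\theta)=\sin((j+1)\theta)$ gives, by induction on $m$,
$$
w(y,x)s=\frac{\sin (m\theta)}{\sin\theta}\,s'+\frac{\sin((m+1)\theta)}{\sin\theta}\,t',
\qquad\text{where }\{s',t'\}=\{s,t\}.
$$
As $1\le m<k$, the first coefficient is positive and the second is nonnegative. Therefore $h_x(s)=h_y(w(y,x)s)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
Let $o=y_0,y_1,\dots,y_m=x$ be a shortest edge path, with labels $s_1,\dots,s_m$. Put
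$$
h_i=h_{y_i},\qquad \delta_i=h_{i-1}(s_i),\qquad \sigma_i=4+\delta_1+\dots+\delta_i .
$$
By (L1), $s_i$ is not a descent at $y_{i-1}$, so $\delta_i>0$ by Lemma \ref{positive}. If $v$ is a sum of at least four distinct elements of $S$, then \eqref{four} and \eqref{game} give
\begin{equation}\label{sum}
h_i(v)\ge h(v)+\delta_1+\dots+\delta_i\ge\sigma_i .
\end{equation}

Suppose that $i+3n\le m$. By (L3) there are four different labels among $s_{i+1},\dots,s_{i+3n}$. Applying \eqref{sum} to their sum, we find one of them, $s$, with $h_i(s)\ge\sigma_i/4$. Let $j>i$ be the first index with $s_j=s$. By \eqref{game}, the steps with other labels only increase the value on $s$. Hence $\delta_j=h_{j-1}(s)\ge\sigma_i/4$, and
$$
\sigma_{i+3n}\ge\tfrac54\,\sigma_i .
$$
Taking $v=u$ in \eqref{sum} and using \eqref{cosh}, we conclude that
$$
|S|\cosh d(\mu(o),\mu(x))=h_m(u)\ge\sigma_m\ge 4\,(5/4)^{\lfloor m/(3n)\rfloor}.
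$$
So $d(\mu(o),\mu(x))\ge\lfloor |x|/(3n)\rfloor\log(5/4)-\log|S|$. Also $\mu(x)\ne\mu(o)$ for $x\ne o$, since then $h_m(u)>h(u)$ by \eqref{sum}.

Changing $o$ only composes $\mu$ with an isometry, so both conclusions hold for every pair of vertices. Finally, $\mu$ is Lipschitz, since the images of the ends of an edge labeled $s$ are at distance $d(u,r_su)$.
\end{proof}

\begin{rem}
For $n=6$, three of the reflections $r_s$ generate a Euclidean triangle group, which contains parabolic elements. This is why (L3) asks for four labels.
\end{rem}

\section{Proof of Theorem \ref{main}}

\textbf{Step 1: The representation.}
Up to the action of $G$, there are only finitely many pairs $(T,T')$ of distinct walls crossed by a common edge path of length at most $3n$. If $T'=gT$, Proposition \ref{separable} gives $N\nf G$ with $g\notin N\Stab(T)$, that is, $T'\notin NT$. Intersecting finitely many such subgroups, we obtain $N\nf G$ such that none of these pairs lies in a single $N$--orbit. (By normality, it suffices to arrange this for one pair in each $G$--orbit.) As $G$ is residually finite, we may also assume that $N$ meets the finite group $\Stab(o)$ trivially.

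Label each edge $e$ by the $N$--orbit of the wall $T(e)$. Let $S$ be the finite $G$--set which is the disjoint union of the set of these labels, the set $G/N$, and one fixed point; the last ensures that $|S|\ge4$. The labeling is $G$--equivariant and satisfies (L0). By Lemma \ref{walls} and the choice of $N$, it also satisfies (L1)--(L3).

Let $\tau$ be the permutation representation of $G$ on $V$. It preserves the form and fixes $u$. Since $\tau(g)r_s\tau(g)^{-1}=r_{gs}$, we have $\tau(g)w(x,y)\tau(g)^{-1}=w(gx,gy)$. Define
$$
\rho(g)=w(o,go)\,\tau(g)\in\isom(\HH^p).
$$
This is a homomorphism, because
$$
\rho(g)\rho(g')=w(o,go)\,w(go,gg'o)\,\tau(gg')=\rho(gg').
$$

\medskip\noindent
\textbf{Step 2: Discreteness and faithfulness.}
We have $\rho(g)u=\mu(go)$. The map $g\mapsto go$ is a quasi-isometry, since $G$ acts properly and cocompactly on the $1$--skeleton of $X$. By Theorem \ref{embedding}, the orbit map $g\mapsto\rho(g)u$ is therefore a quasi-isometric embedding. By (A), the action $\rho$ is properly discontinuous and convex-cocompact.

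Suppose that $\rho(g)=1$. Then $go=o$, since $\mu$ is injective, and so $\tau(g)=\rho(g)=1$. As $S$ contains $G/N$, we get $g\in N\cap\Stab(o)=\{1\}$. Hence $\rho$ is faithful. \qed

\end{document}
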